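\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\nt}{\mathbb N^\times}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sev}{\mathcal S_0^{\rm ev}}
\newcommand{\site}{\mathscr S}
\newcommand{\SE}{\overline{\Sigma\mathcal E}}

\begin{document}

\title{Sampling, divisibility and $\zeta$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Connes and Consani which realizes the
critical zeros of the Riemann zeta function in the cohomology of the Scaling
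Site. The isomorphism is the map that samples a Schwartz function at the
frequencies of a circle of variable length. The same map yields a divisibility
criterion for the subsheaf attached to the $\zeta$-cycles, and its inverse is
given by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of
\cite{CC}, a cohomological description of the zeros of the Riemann zeta function
on the critical line. That result concerns the two summation maps
\[
(\cE f)(u)=u^{1/2}\sum_{n\geq1}f(nu),\qquad
(\Sigma_\mu h)(u)=\sum_{j\in\Z}h(\mu^ju).
\]
Here $f$ runs through the space $\sev$ of real even Schwartz functions with
$f(0)=\int_\R f=0$, and $\Sigma_\mu$ takes rapidly decaying functions on $\R_+^*$
to functions on the circle $C_\mu=\R_+^*/\mu^\Z$ of length $L=\log\mu>0$.

The cokernel of $\cE$ underlies the spectral realizations of Connes \cite{Co} and
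Meyer \cite{Me}. In \cite{CCcycles}, Connes and Consani call $C_\mu$ a
\emph{$\zeta$-cycle} when $\Sigma_\mu\cE(\sev)$ fails to span a dense subspace of
$L^2(C_\mu)$, and they show that each zero $\frac12+is$, $s>0$, produces
$\zeta$-cycles of lengths $2\pi n/s$, $n\geq1$. To account for this repetition,
they let $L$ vary over the Scaling Site $\site=[0,\infty)\rtimes\nt$ of
\cite{CCsite}. The spaces $L^2(C_\mu)$ then form a sheaf $\cL^2$, the functions
$\Sigma_\mu\cE f$ generate a closed subsheaf $\SE$, and $\R_+^*$ acts by rotating
the circles (the definitions are recalled in Section~\ref{secsheaves}). Set
\[
Z(s):=\zeta\left(\tfrac12+is\right),\qquad
I:=\overline{Z\,\cS(\R)}\subset\cS(\R).
\]
We prove the following statement, which is Theorem 1.2 of \cite{CC}.

\begin{theorem}\label{main}
There is a canonical isomorphism
\[
\cS(\R)/I\;\simeq\;H^0(\site,\cL^2/\SE)
\]
which carries multiplication by $\lambda^{is}$ to the induced action of
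$\lambda\in\R_+^*$.
\end{theorem}

We use as parameter the fundamental frequency $t=2\pi/L$, and attach to
\emph{every} $g\in\cS(\R)$ the family $Pg$ whose $k$-th Fourier coefficient is the
sample $g(kt)$. This one map does both parts of the work. When $g$ is a bump
function, $Pg$ has locally a single Fourier mode, and this determines $\SE$
(Proposition~\ref{criterion}). After removal of its constant mode, $Pg$ is an
$\nt$-invariant global section, and the identity \eqref{key} shows that these
sections represent all the cohomology classes.

The only earlier proof known to us is that of \cite[\S5]{CC}, to which we owe
three ideas: to test membership in $\SE$ one Fourier mode at a time, after cutting
off and truncating; to recover an invariant section from its modes $\pm1$; and to
substitute $s=\pm2\pi/L$. In particular Proposition~\ref{criterion} is a form of
\cite[Proposition 5.2(v)]{CC}. The simplification lies in the steps that disappear.
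A bump function replaces the interpolation by differential polynomials and the
inversion of a matrix depending on $L$. The identity \eqref{key} replaces the
computation of $H^0(\site,\cL^2)$ and $H^0(\site,\SE)$, the construction of
invariant lifts (first near $L=0$, then through two auxiliary quotient sheaves),
and the final comparison with $\cS(\R)$. Lindel\"of's estimates are not needed, and
no result of \cite{CC} or \cite{CCcycles} is assumed.

Section~\ref{secE} contains the classical facts on $\cE$ and $Z$ that we use.
Section~\ref{secsheaves} introduces the sampling map and describes $\SE$.
Theorem~\ref{main} is proved in Section~\ref{secH}.

\section{The map $\cE$ and the ideal $I$}\label{secE}

Let $\varphi$ be a real-analytic function with isolated zeros on an open subset of
$\R$. A smooth function $g$ is \emph{divisible} by $\varphi$ if $g/\varphi$ extends
smoothly across these zeros. By Taylor's formula, this means that $g$ vanishes at
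each zero of $\varphi$ to at least the same order as $\varphi$. Divisibility is
therefore a local condition, and it is preserved by $C^\infty$ limits.

We fix $\rho\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and write
\[
\F(h)(s):=\int_{\R_+^*}h(u)u^{is}\,d^*u,\qquad d^*u=du/u .
\]
(The sign of the exponent is opposite to that of \cite{CC}.) In the next lemma,
(ii) is an elementary case of Whitney's description of closed ideals, and (iii)
rests on M\"untz's formula; compare \cite[\S2.11]{Ti} and \cite[\S\S3--4]{Me}.

\begin{lemma}\label{zeta}
\begin{enumerate}
\item[(i)] $Z$ is a multiplier of $\cS(\R)$, and $Z(0)\neq0$.
\item[(ii)] $I$ consists of the Schwartz functions divisible by $Z$.
\item[(iii)] For $f\in\sev$, the function $\cE f$ decays faster than any power at
$0$ and at $\infty$. The complex span of the functions $\F(\cE f)$ is a dense
subspace of $I$.
\end{enumerate}
\end{lemma}

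\begin{proof}
(i) Partial summation gives, for $\Re z>0$ and $z\neq1$,
\[
\zeta(z)=\frac z{z-1}-z\int_1^\infty(x-\lfloor x\rfloor)\,x^{-z-1}dx .
\]
Hence $\zeta(\frac12)<0$, and every derivative of $Z$ is $O(1+|s|)$.

(ii) The Schwartz functions divisible by $Z$ form a closed subspace containing
$Z\cS(\R)$. Each such function $g$ is the limit, as $j\to\infty$, of
$\rho(s/j)g(s)\in Z\,C_c^\infty(\R)$.

(iii) The decay at $\infty$ is clear. The decay at $0$ follows from Poisson's
formula, which reads $\cE f(u)=\cE\widehat f(1/u)$ because $f(0)=\widehat f(0)=0$.
Termwise integration for $\Re z>1$ and analytic continuation to $\Re z>0$ give
\[
\int_{\R_+^*}\cE f(u)\,u^{z-\frac12}d^*u=\zeta(z)\int_{\R_+^*}f(u)\,u^zd^*u .
\]
Thus $\F(\cE f)=Z\psi_f$ with $\psi_f:=\F(u^{1/2}f)$, and $\psi_f\in\cS(\R)$ since
$x\mapsto e^{x/2}f(e^x)$ is a Schwartz function. It remains to see that the
$\psi_f$ span a dense subspace of $\cS(\R)$. For real $\phi\in C_c^\infty(\R_+^*)$,
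the even function $f$ equal to $(u^{1/2}\phi(u))'$ for $u>0$ lies in $\sev$, and
integration by parts gives $\psi_f=(\frac12-is)\F(\phi)$. This suffices, since
$\F(C_c^\infty(\R_+^*))$ is dense in $\cS(\R)$ and multiplication by $\frac12-is$
is an automorphism of $\cS(\R)$.
\end{proof}

\section{Sheaves on the Scaling Site and the sampling map}\label{secsheaves}

\subsection{The sheaves $\cL^2$ and $\SE$}
We take the definitions from \cite[\S5]{CC}. Sheaves on $\site$ are
$\nt$-equivariant sheaves on $[0,\infty)$, and $\cO$ is the sheaf of smooth
functions. Let $U\subset[0,\infty)$ be open. An element of $\cL^2(U)$ is a family
$\xi(L)\in L^2(C_\mu)$, $\mu=e^L$, whose coordinates in the orthonormal Fourier
basis form a smooth map $\widehat\xi:U\to\ell^2(\Z)$, vanishing to infinite order
at $L=0$ if $0\in U$. The topology is given by the seminorms
\[
\sup_{L\in K,\,L>0}L^{-a}\|\partial_L^b\widehat\xi(L)\|,\qquad
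K\subset U\text{ compact},\quad a,b\in\Z_{\geq0}.
\]
The corresponding space of scalar functions is $C_0^\infty(U)$. An integer
$n\in\nt$ acts by summation over the fibers of $C_{\mu^n}\to C_\mu$, and
$\lambda\in\R_+^*$ acts by rotation:
\[
(T_n\xi)(L)(u)=\sum_{j=1}^n\xi(nL)(\mu^ju),\qquad
(\vartheta(\lambda)\xi)(L)(u)=\xi(L)(\lambda^{-1}u).
\]
Finally, let $\Sigma\cE f$ be the family $L\mapsto\Sigma_\mu\cE f$. Then $\SE(U)$
is the closed linear span in $\cL^2(U)$ of the products $h\,\Sigma\cE f$, with
$h\in C_0^\infty(U)$ and $f\in\sev$. We check below that these products are
sections and that $\SE$ is a subsheaf.

From now on we use the coordinate $t=2\pi/L$. The base becomes $X=(0,\infty]$, and
we put $U^\circ=U\setminus\{\infty\}$ and $D=t\partial_t=-L\partial_L$. We describe
a family $\xi$ by its \emph{modes}
\[
\xi_k(t):=\int_{C_\mu}\xi(L)(u)\,u^{ikt}\,d^*u,\qquad k\in\Z,
\]
which are its orthonormal coordinates multiplied by $L^{1/2}$. Since $t$ is bounded
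below on compact subsets of $X$, the Leibniz rule identifies $\cL^2(U)$ with the
Fr\'echet space of smooth maps $\xi=(\xi_k):U^\circ\to\ell^2(\Z)$ for which all the
seminorms
\[
p_{K,a,b}(\xi):=\sup_{t\in K,\,t<\infty}t^a\|D^b\xi(t)\|,\qquad
K\subset U\text{ compact},\quad a,b\in\Z_{\geq0},
\]
are finite. Unfolding the sums that define $T_n$ and $\Sigma_\mu$, with
$\mu^{ikt}=1$, one finds
\begin{equation}\label{modes}
\begin{gathered}
(T_n\xi)_k(t)=\xi_{nk}(t/n),\qquad
(\vartheta(\lambda)\xi)_k(t)=\lambda^{ikt}\xi_k(t),\\
(\Sigma\cE f)_k(t)=\F(\cE f)(kt).
\end{gathered}
\end{equation}

\subsection{Sampling and divisibility}
Let $(e_k)$ be the standard basis of $\ell^2(\Z)$. For $g\in\cS(\R)$ we set
\[
(Pg)(t):=\sum_{k\in\Z}g(kt)\,e_k,\qquad P_0g:=Pg-g(0)\,e_0 .
\]
By \eqref{modes} one has
\begin{equation}\label{sampling}
T_nP_0g=P_0g,\qquad \vartheta(\lambda)P_0g=P_0(\lambda^{is}g),\qquad
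\Sigma\cE f=P(\F(\cE f)).
\end{equation}

\begin{lemma}\label{continuity}
\begin{enumerate}
\item[(i)] $P_0$ maps $\cS(\R)$ continuously into $\cL^2(X)$.
\item[(ii)] For $h\in C_0^\infty(U)$, the map $g\mapsto h\,Pg$ is continuous from
$\cS(\R)$ to $\cL^2(U)$ and sends $I$ into $\SE(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $D$ commutes with dilations, so for $k\neq0$
\[
t^a\,\bigl|D^b\bigl(g(kt)\bigr)\bigr|\leq
(kt)^{-2}\sup_{s\in\R}\bigl|s^{a+2}(s\partial_s)^bg(s)\bigr| .
\]
Hence the series defining $P_0g$ converges absolutely for each $p_{K,a,b}$, and its
sum is bounded by a Schwartz seminorm of $g$.

(ii) Continuity follows from (i) and $hPg=hP_0g+g(0)he_0$. By \eqref{sampling} the
map sends each $\F(\cE f)$ into the closed subspace $\SE(U)$, and these functions
span a dense subspace of $I$ by Lemma~\ref{zeta}(iii).
\end{proof}

\begin{proposition}\label{criterion}
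A section $\xi\in\cL^2(U)$ lies in $\SE(U)$ if and only if, for every $k\in\Z$, the
mode $\xi_k(t)$ is divisible by $Z(kt)$ on $U^\circ$.
\end{proposition}

\begin{proof}
The divisibility conditions define a closed subspace. It contains the generators
$h\,\Sigma\cE f$ by \eqref{modes} and Lemma~\ref{zeta}, so it contains $\SE(U)$.

Conversely, let $\xi$ satisfy these conditions. They are preserved if one
multiplies $\xi$ by a cutoff function or discards some of its modes. Given a
compact set $K\subset U$, choose $\chi\in\cO(U)$ with compact support and equal to
$1$ near $K$. The function $1-\rho(t/j)$ vanishes for $t\leq j$, and its image
under each power of $D$ is bounded uniformly in $j$. Therefore
\[
p_{K,a,b}\bigl(\xi-\chi\,\rho(t/j)\,\xi\bigr)=O(1/j).
\]
As $\SE(U)$ is closed, we may thus assume that $\xi$ has compact support in
$U^\circ$. Each $D^b\xi$ then has compact range in $\ell^2(\Z)$, so the sums
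$\sum_{|k|\leq m}\xi_ke_k$ converge to $\xi$. This reduces us to a single mode,
\[
\xi(t)=\phi(t)Z(kt)\,e_k,\qquad \phi\in C_c^\infty(U^\circ).
\]
By a partition of unity we may also assume that $\phi$ is supported in an interval
$J=[c,d]$ with $|k|d<(|k|+1)c$. Then $kJ$ is disjoint from the closed set
$\bigcup_{l\neq k}lJ$. Choose $w\in C_c^\infty(\R)$ equal to $1$ on the first set
and to $0$ on the second. One has
\[
\xi=\phi\,P(Zw),
\]
and this lies in $\SE(U)$ by Lemma~\ref{continuity}(ii).
\end{proof}

The criterion is local, and it is stable under multiplication by $\cO$ and, by
\eqref{modes}, under the $T_n$. So $\SE$ is a subsheaf of $\cO$-modules of $\cL^2$
on $\site$. Since $Z(0)\neq0$, the criterion puts no condition on $\xi_0$.

\section{The cohomology $H^0(\site,\cL^2/\SE)$}\label{secH}

By definition, $H^0(\site,\cL^2/\SE)$ is the space of sections of the quotient
sheaf over $X$ that are fixed by all the $T_n$. Any section of the quotient over
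$X$ has a representative in $\cL^2(X)$: since $\SE$ is a sheaf of $\cO$-modules,
local representatives can be glued by a smooth partition of unity. Therefore
\begin{gather*}
H^0(\site,\cL^2/\SE)=M/N,\\
N:=\SE(X),\qquad
M:=\{\xi\in\cL^2(X)\mid T_n\xi-\xi\in N\ \ \forall n\in\nt\}.
\end{gather*}
Both $M$ and $N$ are closed, so $M/N$ is a Fr\'echet space.

The induced action of $\R_+^*$ is $[\xi]\mapsto[\vartheta(\lambda)\xi]$. Because
the derivatives of $\lambda^{ikt}$ grow with $k$, this rule is to be applied to
representatives for which $\vartheta(\lambda)\xi$ is again a section of $\cL^2$.
The result does not depend on the choice of such a representative, by
Proposition~\ref{criterion} and \eqref{modes}. We shall see that every class has a
representative $P_0g$, to which the rule applies by \eqref{sampling}.

Fix $\beta\in C^\infty(\R)$ which vanishes near $0$ and such that $1-\beta$ has
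compact support in $\{Z\neq0\}$. This is possible because $Z(0)\neq0$. For
$\xi\in\cL^2(X)$ define
\[
(R\xi)(s):=\beta(s)\,\xi_{\operatorname{sgn}s}(|s|),\qquad (R\xi)(0):=0 .
\]
If $\beta=0$ on $[-\delta,\delta]$, the seminorms $p_{K,a,b}(\xi)$ with
$K=[\delta,\infty]$ control the Schwartz seminorms of $R\xi$. Thus
$R:\cL^2(X)\to\cS(\R)$ is continuous. We can now prove Theorem~\ref{main} in an
explicit form.

\begin{theorem}\label{explicit}
The map $P_0$ induces an isomorphism of Fr\'echet spaces
\[
\cS(\R)/I\longrightarrow H^0(\site,\cL^2/\SE)
\]
which intertwines multiplication by $\lambda^{is}$ with $\vartheta(\lambda)$. Its
inverse is induced by $R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{continuity}(i) and \eqref{sampling}, $P_0$ maps $\cS(\R)$
continuously and equivariantly into $M$. By Proposition~\ref{criterion},
$P_0g\in N$ exactly when $g$ is divisible by $Z$ on $\R\setminus\{0\}$. Since
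$Z(0)\neq0$, this means that $g\in I$, by Lemma~\ref{zeta}(ii). So the induced map
is well defined and injective.

Let $\xi\in M$, and write $k\neq0$ as $k=\epsilon n$ with $\epsilon=\pm1$ and
$n\in\nt$. Since $(T_n\xi)_\epsilon(nt)=\xi_k(t)$, one has
\begin{equation}\label{key}
(\xi-P_0R\xi)_k(t)=(T_n\xi-\xi)_\epsilon(nt)
+\bigl(1-\beta(kt)\bigr)\,\xi_\epsilon(nt).
\end{equation}
The first term on the right is divisible by $Z(\epsilon nt)=Z(kt)$, because
$T_n\xi-\xi\in N$. So is the second, by the choice of $\beta$. There is no
condition for $k=0$, hence Proposition~\ref{criterion} gives $\xi-P_0R\xi\in N$.
The induced map is therefore surjective, and its inverse is induced by the
continuous map $R$.
\end{proof}

\begin{remark}
The multiplicities of the zeros can be read off from Lemma~\ref{zeta}(ii). Let
$\gamma\in\R$ be a zero of $Z$ of order $m$, and let $V$ be a neighborhood of
$\gamma$ containing no other zero. Taylor expansion in $x=s-\gamma$ identifies the
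image of $C_c^\infty(V)$ in $\cS(\R)/I$ with $\C[x]/(x^m)$, on which $\lambda$ acts
by $\lambda^{i\gamma}\exp(ix\log\lambda)$. The generator of this action is a single
Jordan block of size $m$, in agreement with \cite[Remark 5.5]{CC}.
\end{remark}

\end{document}
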